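\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\slrk}{slrk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}

\title{Detecting slice rank on linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
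Flavi, Gesmundo, Oneto and Ventura showed that a cubic form has slice rank at most two as soon as its generic restriction to $14$ variables does. They conjectured that $2r+1$ variables suffice for slice rank $r$. We prove that $3r-1$ variables suffice for every $r\geq 2$, and that this is optimal for $r=2$ and $r=9$. We prove the conjecture for $r\leq 5$ and we disprove it for every $r\geq 9$, using Cartan's $E_6$-invariant cubic. We also give a bound which is independent of the degree: in particular, slice rank two is detected in five variables for forms of every degree.
\end{abstract}

\maketitle

\section{Introduction}

The rank of a matrix can be read from submatrices whose size depends only on that rank. Similar finiteness principles hold for measures of complexity of polynomials, such as the strength used in the proof of Stillman's conjecture \cite{AH20}, but the optimal sizes are rarely known. We study this problem for slice rank, which agrees with strength in degree three.

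The \emph{slice rank} $\slrk(f)$ of a complex form $f\in S^dV$ is the least length of a decomposition
\[
f=\ell_1h_1+\cdots+\ell_rh_r
\]
in which the $\ell_i$ are linear. Let $\nu_d(r)$ be the least integer $n$ such that, whenever $\dim V\geq n$ and $f\in S^dV$,
\[
\slrk(f)\leq r\quad\Longleftrightarrow\quad \slrk(f|_E)\leq r\ \text{ for a generic $E\subseteq V^*$ with $\dim E=n$}.
\]
Flavi, Gesmundo, Oneto and Ventura proved $\nu_3(2)\leq 14$ in \cite[Theorem~5.1]{FGOV25}. In \cite[Section~5]{FGOV25} they note that their argument can be refined to give $13$, conjecture that $\nu_3(r)\leq 2r+1$ for all $r$, and raise the possibility of an analog in higher degree. Our results are the following.
\begin{itemize}[leftmargin=\parindent]
\item For every $r\geq2$ we have $\nu_3(r)\leq 3r-1$. For $r=2$ this replaces $14$ by the optimal value $5$. See Theorem~\ref{thm: linear}.
\item The conjecture fails for every $r\geq 9$, because
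\[
\nu_3(r)\geq 2r+1+6\lfloor (r+1)/10\rfloor .
\]
Cartan's cubic in $27$ variables has slice rank $10$, but all its restrictions to $25$ variables have slice rank at most $9$. Hence $\nu_3(9)=26$, and the bound $3r-1$ is attained a second time. See Theorem~\ref{thm: lower}.
\item The conjecture holds for $r\leq5$, where $\nu_3(r)=2r+1$. See Theorem~\ref{thm: small}.
\item For all $d,r\geq 2$ we have $\nu_d(r)\leq\binom{r+2}{2}-1$, and $\nu_d(2)=5$. See Theorem~\ref{thm: any degree}. In general $\nu_d(r)$ does depend on $d$: we show $\nu_{15}(5)\geq 12$, whereas $\nu_3(5)=11$.
\end{itemize}
We do not decide the conjecture for $r=6,7,8$.

The number $\nu_d(r)$ is finite by Draisma's noetherianity theorem for polynomial functors \cite{Dra19}. It is the least number of variables from which one can pull back set-theoretic equations for the variety of forms of slice rank at most $r$. The case $(d,r)=(3,2)$ is a guiding example in \cite[Example~1.4.1]{BDV24}.

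Besides \cite{FGOV25}, the closest earlier work concerns the intersection of all linear subspaces of minimal codimension in a cubic of slice rank $b$. Kazhdan and Polishchuk \cite{KP21} bounded its codimension in terms of $b$, and Polishchuk and Wang \cite{PW22} obtained the bound $b^2+(b+1)^2/4+b$. Together with Lemma~\ref{lem: reduction} below, this gives a quadratic bound for $\nu_3(r)$. Coordinate restrictions of tensors and polynomials are studied in \cite{Kar22,BCS22,Met26}. Those results guarantee that part of the rank survives, while here it must be preserved exactly.

We study forms whose slice rank drops on every hyperplane. The hypersurface of such a form contains a large family of linear subspaces of maximal dimension. If there are too many variables, differentiating along this family produces a larger subspace, which is impossible. Two ingredients come from elsewhere. Tangent spaces to rank loci were used to construct slice decompositions of tensors by Cohen and Moshkovitz \cite{CM22}. The Clifford module of Section~\ref{subsec: clifford} is a version of the one found by Landsberg \cite{Lan96} for degenerate secant varieties; see also \cite{Fur18} on cubics with degenerate Gauss map. We prove the versions that we need. No computer calculation is used.

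\section{Preliminaries}

We regard $f\in S^dV$, with $d\geq2$, as a polynomial on $U=V^*$, and write $Z(f)\subseteq U$ for its zero set. Dimensions of cones are affine dimensions, and $L^\perp\subseteq V$ is the annihilator of $L\subseteq U$.

\subsection{Critical forms}
The slice rank of $f$ is the least codimension in $U$ of a linear subspace contained in $Z(f)$, so the condition $\slrk(f)\leq r$ is closed; see \cite[Proposition~2.2]{DES17} and \cite[Section~2]{FGOV25}. Thus ``a generic $E$'' may be replaced by ``every $E$'' in the definition of $\nu_d(r)$.

A linear subspace $L\subseteq Z(f)$ is \emph{optimal} if its codimension is $\slrk(f)$. Consider the closed cone
\[
D(f)=\bigcup_{L\text{ optimal}}L^\perp\subseteq V .
\]
Restriction to a hyperplane $\ker h$ lowers the slice rank by one if $h\in D(f)$, and preserves it otherwise. We call $f$ \emph{critical} if $D(f)=V$.

\begin{lemma}\label{lem: reduction}
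\begin{enumerate}[label=(\roman*)]
\item If $f\in S^dV$ has slice rank $r+1$, then $\nu_d(r)\geq\dim D(f)$.
\item If $\dim V\leq n$ for every critical $f\in S^dV$ of slice rank $r+1$, then $\nu_d(r)\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\dim E<\dim D(f)$, then $E^\perp$ contains a nonzero element of $D(f)$, so $\slrk(f|_E)\leq r$.

(ii) Suppose $\slrk(f)>r$, and let $E_0$ be a minimal subspace with $\slrk(f|_{E_0})>r$. Then $f|_{E_0}$ is critical of slice rank $r+1$. So $E_0$ lies in a subspace $E$ of dimension $n$, and $\slrk(f|_E)>r$.
\end{proof}

\subsection{Families of optimal subspaces}\label{subsec: families}
We recall some classical facts; see \cite{GH79,Zak93}. Let $x$ be a generic point of an irreducible cone $X\subseteq U$, and let $R=T_xX$. The second fundamental form $\II_x\colon S^2R\to U/R$ is the Hessian of a local representation of $X$ as a graph over $R$. It is the differential of the Gauss map $x\mapsto T_xX$, so it is nonzero unless $X$ is linear. It vanishes on the direction of every line of $X$ through $x$. For generic $\mu\in R^\perp$, the kernel of $\mu\circ\II_x$ is contained in $X$; by biduality, it is the contact locus of the hyperplane $\ker\mu$.

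For $f\neq0$, we write throughout
\[
b=\slrk(f),\qquad a=\dim V-b .
\]
A \emph{family} is an irreducible closed subvariety $F\subseteq\Gr(a,U)$ consisting of optimal subspaces. Let $\calI=\{(L,x):L\in F,\ x\in L\}$, let $X_F\subseteq Z(f)$ be its image in $U$, and put
\[
\rho=\rho(F)=\dim X_F-a\leq b-1 .
\]
For generic $(L,x)\in\calI$, set $T=T_LF\subseteq\Hom(L,U/L)$ and $R=T_xX_F$.

An \emph{arc} is a germ of a holomorphic curve, and a dot denotes its velocity at the origin. If $L(\tau)$ has velocity $t\in T$ and $z(\tau)\in L(\tau)$, then $tz$ is the class of $\dot z$ in $U/L$. By generic smoothness, every vector of $R$ is the velocity $\dot x$ of an arc in $\calI$, and $Tx=R/L$. Subspaces depending algebraically on $(L,x)$ have constant dimension near a generic point, so their elements can be extended along arcs.

\begin{lemma}\label{lem: dimension}
For generic $(L,x)$, let $F_x$ be the component of $\{L'\in F:x\in L'\}$ through $L$. Then $\dim F=\rho+\dim F_x$ and $X_{F_x}\subseteq\{u\in R:\II_x(u,u)=0\}$. Moreover:
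\begin{enumerate}[label=(\roman*)]
\item $\dim F\leq\binom{\rho+1}{2}$, and $\rho(F_x)\leq\rho-1$ if $\rho\geq1$;
\item for cubics, $\dim F\leq(\rho+1)^2/4$, and $\rho(F_x)\leq\rho-2$ if $\rho\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equality computes the fiber dimension of $\calI\to X_F$. The inclusion holds because $X_{F_x}$ is a union of linear subspaces of $X_F$ through $x$.

If $\rho=0$, then $F$ is a point. If $\rho\geq1$, then $X_F$ is not linear, by optimality, so $X_{F_x}$ lies in a quadric hypersurface of $R$. Hence $\rho(F_x)\leq\rho-1$. If equality holds, then $X_{F_x}$ is a hypersurface of $R$ whose equation has degree at most two and divides $f|_R$. A cubic $f$ then vanishes on a hyperplane of $R$, which forces $\rho\leq1$. The bounds on $\dim F$ follow by induction on $\rho$.
\end{proof}

We call $h\in L^\perp$ \emph{regular} if $\{h\circ t:t\in T\}=L^*$. Equivalently, there is no nonzero $z\in L$ with $h(Tz)=0$.

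\begin{lemma}\label{lem: regular}
If $f$ is critical, there is a family $F$ with $\bigcup_{L\in F}L^\perp=V$. For generic $L$ in such a family, the regular elements form a dense Zariski open subset of $L^\perp$. In particular $\dim F\geq a$.
\end{lemma}
\begin{proof}
Take a suitable component of the variety of optimal subspaces. The projection $\{(L,h):h\in L^\perp\}\to V$ has surjective differential at a generic point. A tangent vector $(t,\dot h)$ satisfies $\dot h|_L=-h\circ t$, so $h$ is regular.
\end{proof}

We call such a family \emph{critical}.

\begin{remark}
For a critical cubic of slice rank three, the last two lemmas give $a\leq\dim F\leq2$. This already proves $\nu_3(2)\leq5$.
\end{remark}

\begin{lemma}\label{lem: sweep}
Let $L$ be a generic member of a critical family. Let $(P_\omega)$ be a holomorphic family of subspaces of $L^\perp$ of constant dimension, indexed by a complex manifold, and let $\sigma(\omega)\in P_\omega$ be a holomorphic section. If $P_\omega+\im \mathrm d\sigma_\omega=L^\perp$ at some point, then some $P_\omega$ contains a regular element.
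\end{lemma}
\begin{proof}
The map from the total space of the family to $L^\perp$ is a submersion at $\sigma(\omega)$. So its image contains a nonempty Euclidean open set.
\end{proof}

\section{Lower bounds and the Cartan cubic}

In this section we construct forms for which $D(f)$ is large.

\begin{theorem}\label{thm: lower}
\begin{enumerate}[label=(\roman*)]
\item $\nu_d(r)\geq2r+1$ for all $d\geq2$ and $r\geq1$.
\item $\nu_3(r)\geq 2r+1+6\lfloor(r+1)/10\rfloor$, and $\nu_3(10m-1)\geq26m$ for all $m\geq1$.
\item $\nu_{15}(5)\geq12$.
\end{enumerate}
\end{theorem}

We use a standard fixed point argument; compare \cite{ST16} for tensors.

\begin{lemma}\label{lem: torus}
Suppose that $f$ is invariant under a torus acting on the variables by pairwise distinct characters. Then $\slrk(f)$ is the least size of a set of variables meeting every monomial of $f$.
\end{lemma}
\begin{proof}
The torus has a fixed point on the projective variety of optimal subspaces. A fixed subspace is a coordinate subspace.
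\end{proof}

Let $z=(z_{ij})$ be a skew-symmetric $6\times6$ matrix of variables. The \emph{Cartan cubic} is
\[
\calC=\Pf(z)+\sum_{i\neq j}z_{ij}x_iy_j\in S^3V,\qquad \dim V=15+6+6=27 .
\]
We use the following classical facts; see \cite[Chapter~III]{Zak93}. The form $\calC$ is invariant under a group of type $E_6$, which contains the image of the evident $\mathrm{SL}_6\times\mathrm{SL}_2$. The space $V$ carries an $E_6$-invariant cubic polynomial $\calC^*$, linearly equivalent to $\calC$. The smooth points of the projective hypersurface $\{\calC^*=0\}$ form a single orbit.

\begin{proposition}\label{prop: cartan}
We have $\slrk(\calC)=10$ and $\dim D(\calC)\geq26$.
\end{proposition}
\begin{proof}
Every monomial of $\calC$ involves one of the ten variables spanning
\[
P=\langle z_{ij}\ (i<j\leq4),\ x_5,x_6,y_5,y_6\rangle .
\]
For the lower bound we apply Lemma~\ref{lem: torus} to the torus scaling $z_{ij},x_i,y_i$ by $t_it_j$, $st_i^{-1}$, $s^{-1}t_i^{-1}$, where $t_1\cdots t_6=1$.

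Consider a set of variables meeting every monomial. Let $I$ and $J$ be the sets of indices of the $x_i$ and of the $y_j$ that it omits. By symmetry assume $p=|I|\leq q=|J|$. The complete graph on six vertices has five disjoint perfect matchings, so the set contains at least five of the $z_{ij}$. If $p+q\leq7$, it therefore has at least $12-p-q+5\geq10$ elements.

Suppose $p+q\geq8$, so that $p\geq2$ and $2q\geq p+4$. The set contains $z_{ij}$ for all distinct $i\in I$ and $j\in J$. These are $pq-\binom{|I\cap J|+1}{2}$ variables. Its size is thus at least
\[
12-p-q+pq-\binom{p+1}{2}=10+\tfrac12(p-1)(2q-p-4)\geq10 .
\]
Hence $\slrk(\calC)=10$ and $P\subseteq D(\calC)$.

By invariance under $\mathrm{SL}_6\times\mathrm{SL}_2$, the cubic $\calC^*$ is a linear combination of the two summands of $\calC$, written in the dual coordinates. The coefficient of the Pfaffian is nonzero, since $\slrk(\calC^*)>6$. So $z_{12}+z_{34}\in P$ is a smooth point of $\{\calC^*=0\}$. The cone $D(\calC)$ is closed and $E_6$-stable, hence it contains this hypersurface.
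\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
(i) Let $g_j(u,p)=p(u)$, where $u\in\bbC^j$ and $p$ is a form of degree $d-1$ on $\bbC^j$. One restriction of $g_j$ is $\sum_{i=1}^jy_iu_i^{d-1}$, which has slice rank $j$ by Lemma~\ref{lem: torus}. For $v\neq0$, the form $g_j$ vanishes on $\bbC v\times\{p:p(v)=0\}$, which has codimension $j$. So these subspaces are optimal. Their annihilators $v^\perp\times\bbC v^{d-1}$ sweep out a cone of dimension $2j-1$. Apply Lemma~\ref{lem: reduction} with $j=r+1$.

(ii) Write $r+1=10m+j$ with $0\leq j\leq9$. Let $f$ be the sum of $m$ copies of $\calC$ and of the cubic $g_j$, in disjoint variables, omitting $g_j$ if $j=0$. After restricting $g_j$ as in (i), Lemma~\ref{lem: torus} applies to the product of the tori, since all characters involved are nontrivial. It follows that $\slrk(f)=10m+j$, and that products of optimal subspaces of the summands are optimal. Therefore $\dim D(f)\geq26m+\max\{2j-1,0\}$, which gives both bounds.

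(iii) Let $\Gamma\subseteq\Lambda^2\bbC^5$ be the cone of decomposable bivectors. It is nondegenerate of dimension $7$ and degree $5$, and its linear subspaces have dimension at most $4$. Its Chow form $f$ has degree $15$ on $(\Lambda^2\bbC^5)^3$, and
\[
Z(f)=\Bigl\{(\omega_1,\omega_2,\omega_3):\textstyle\sum t_i\omega_i\in\Gamma\text{ for some }t\neq0\Bigr\}.
\]
This contains the subspaces $\{\sum t_i\omega_i\in v\wedge\bbC^5\}$, of codimension $6$. Every skew form $\eta$ on $\bbC^5$ has a kernel, so their annihilators sweep out the $12$-dimensional cone of all tensors $t\otimes\eta$. It remains to show $\slrk(f)\geq6$.

Otherwise, an optimal subspace fixed by $(\bbC^*)^3$ is a product $L_1\times L_2\times L_3$ of codimension at most $5$. After reordering, the factors have dimensions at least $5,8,9$. Choose successively
\[
\omega_1\in L_1\setminus\Gamma,\qquad \omega_2\in L_2\setminus\overline{\Gamma+\bbC\omega_1},\qquad \omega_3\in L_3\setminus\overline{\Gamma+\langle\omega_1,\omega_2\rangle}.
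\]
This is possible because the two closures are irreducible and nondegenerate, of dimensions at most $8$ and $9$. Then $(\omega_1,\omega_2,\omega_3)\notin Z(f)$, a contradiction.
\end{proof}

\section{A linear reduction for cubics}

We now prove the main upper bound.

\begin{theorem}\label{thm: linear}
Let $r\geq2$ and let $f\in S^3V$ with $\dim V\geq3r-1$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\slrk(f)\leq r$;
\item $\slrk(f|_E)\leq r$ for a generic $E\subseteq V^*$ of dimension $3r-1$;
\item $\slrk(f|_E)\leq r$ for every $E\subseteq V^*$ of dimension $3r-1$.
\end{enumerate}
\end{theorem}

We identify a cubic $f$ with its symmetric trilinear form. For $x,y\in U$, put
\[
xy=f(x,y,-)\in V,\qquad K_x=\{y\in U:xy=0\}.
\]
Thus $x^2$ is the gradient of $f$ at $x$, up to a constant, and $K_x$ is the kernel of the Hessian.

\begin{lemma}\label{lem: kernel}
If $\dim K_{x(\tau)}$ is constant along an arc, then $f(\dot x,K_x,K_x)=0$. If $x(\tau)^2=0$ along an arc, then $\dot x\in K_x$.
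\end{lemma}
\begin{proof}
Extend $k\in K_x$ to $k(\tau)\in K_{x(\tau)}$, and evaluate $\dot xk+x\dot k=0$ on $K_x$. The second statement is the equation $x\dot x=0$.
\end{proof}

\subsection{The Hessian along a critical family}
Let $F$ be a critical family for a cubic $f$ with $a\geq1$. For generic $(L,x)\in\calI$, put
\[
K=K_x,\qquad L_0=L\cap K,\qquad B=\bigl(L+(K\cap R)\bigr)/L\subseteq U/L .
\]
Lemma~\ref{lem: kernel} gives
\begin{equation}\label{eq: RKK}
f(R,K,K)=0 .
\end{equation}

\begin{lemma}\label{lem: key}
Some regular element of $L^\perp$ vanishes on $B$.
\end{lemma}
\begin{proof}
Each $v\in B$ defines a symmetric bilinear form $q_v=f(v,-,-)$ on $L$. We claim that a generic $x'\in L$ lies in $\ker q_v$ only for $v=0$.

Otherwise $\{(x',v)\in L\times B:x'\in\ker q_v\}$ has a component of dimension at least $a+1$. Let $Y$ be the closure of its image in $B$, and let $v\in Y$ be generic. Then
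\[
\dim T_vY+\dim\ker q_v\geq a+1 .
\]
The rank of $q_v$ is constant on $Y$ near $v$. As in Lemma~\ref{lem: kernel}, it follows that $q_{v'}$ vanishes on $\ker q_v\times\ker q_v$ for all $v'\in T_vY$. Lift $T_vY$ isomorphically to a subspace $A\subseteq K\cap R$. We have just seen that $f(A,\ker q_v,\ker q_v)=0$, and $f(L+A,A,A)=0$ by \eqref{eq: RKK}. So $f$ vanishes on $\ker q_v\oplus A$. This contradicts the optimality of $L$ and proves the claim.

Fix such an $x'$, and let $x$ vary in $L$. The subspaces $P_x=B^\perp\subseteq L^\perp$ have the section $\sigma(x)=xx'$, whose differential has image $x'L$. The annihilator of $P_x+x'L$ in $U/L$ is $\{v\in B:x'\in\ker q_v\}=0$. By Lemma~\ref{lem: sweep}, some $P_x$ contains a regular element. This is a Zariski open condition on $x$.
\end{proof}

\begin{proposition}\label{prop: first bound}
We have $\dim xL\leq b-1$ and $a\leq\rho+\dim xL-1$. In particular $a\leq\rho+b-2$.
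\end{proposition}
\begin{proof}
The form $x^2\in L^\perp$ vanishes on $R/L=Tx$, so it is not regular. Hence $x\mapsto x^2$ is not a dominant map $L\to L^\perp$, and $\dim xL\leq b-1$.

Next, $x^2\neq0$. Otherwise $R\subseteq K$ by Lemma~\ref{lem: kernel}, so $R\subseteq Z(f)$ by \eqref{eq: RKK}. Then $\rho=0$, against $\dim F\geq a\geq1$. Thus $x\notin L_0$.

The space $T_0=\{t\in T:tx=0\}$ is the tangent space of $F_x$ at its smooth point $L$, and has codimension $\rho$ in $T$. Let $t\in T_0$ be the velocity of an arc $L(\tau)$ in $F_x$. Along this arc $x$, $K$ and $R$ are fixed, and $L(\tau)\subseteq R$. Every $z\in L_0$ extends to $z(\tau)\in L(\tau)\cap K\subseteq K\cap R$, so $tz\in B$.

Let $h$ be as in Lemma~\ref{lem: key}. Then $h\circ t$ vanishes on $\bbC x\oplus L_0$ for all $t\in T_0$. By regularity, $T/T_0$ surjects onto the dual of $\bbC x\oplus L_0$. Hence $1+\dim L_0\leq\rho$, and we conclude because $a=\dim L_0+\dim xL$.
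\end{proof}

This gives $\nu_3(r)\leq3r$. To gain the last variable we examine the case $\rho=b-1$.

\subsection{Families sweeping out the hypersurface}\label{subsec: clifford}
For the moment, let $f$ be any irreducible cubic, and let $x$ be a generic point of $X=Z(f)$. Put $w=x^2$, $R=T_xX=\ker w$ and $K=K_x\subseteq R$. Define
\[
G=\bbC x\oplus K,\qquad M=R/G .
\]
Equation \eqref{eq: RKK} still holds. So there is a symmetric bilinear form $Q$ on $G$ with
\[
gg'=Q(g,g')\,w\qquad(g,g'\in G).
\]
We write $Q(g)=Q(g,g)$. Note that $Q(x)=1$ and $Q(x,K)=0$.

For $g\in G$, the form $f(g,-,-)$ descends to $M$. For $g=x$ it is nondegenerate, since $xu\in\bbC w$ implies $u\in G$; we denote it by $\langle\,,\rangle$. Define self-adjoint operators $J_g$ on $M$ by
\[
\langle J_gu,u'\rangle=f(g,u,u').
\]

\begin{lemma}\label{lem: clifford}
Let $k\in K$.
\begin{enumerate}[label=(\roman*)]
\item If $x(\tau)\in X$ and $k(\tau)\in K_{x(\tau)}$, then $\dot k\in R$ and $\dot k=-J_k\dot x$ in $M$.
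\item $J_k^2=-Q(k)$. Hence $J_k$ and $J_{k'}$ anticommute if $k'\in K$ and $Q(k,k')=0$.
\item Suppose $Q(k)=-1$, and put $s=x+k$ and $M_\pm=\ker(1\pm J_k)$. Then $K_s\subseteq X\cap R$, the image of $K_s$ in $M$ is $M_+$, and
\[
\dim K_s=\dim G-1+\dim M_+ .
\]
Every vector of $K_s$ is the velocity of an arc $s(\tau)$ with $s(\tau)^2=0$. For $g\in G$ and $u\in M_+$ we have $\langle J_gu,u\rangle=Q(g,s)\langle u,u\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Evaluate $\dot xk+x\dot k=0$ first on $x$ and then on $R$.

(ii) Differentiate $k^2=Q(k)x^2$ and restrict to $R$. This gives $J_k\dot k=Q(k)\dot x$ in $M$. Now use (i), with $\dot x\in R$ arbitrary.

(iii) We have $s^2=0$ and $sx=w$. So $K_s\subseteq R$, the image of $K_s$ lies in $\ker J_s=M_+$, and $K_s\cap G$ is the hyperplane $\{g:Q(g,s)=0\}$.

Consider the arcs $s(\tau)=\alpha(\tau)(x(\tau)+k(\tau))$ with $\alpha(0)=1$ and $Q(k(\tau))=-1$. Their velocities form a subspace of $K_s$. Keeping $x$ fixed, we obtain all of $K_s\cap G$. By (i), the image of this subspace in $M$ is $(1-J_k)M=M_+$. So the velocities fill $K_s$, and the dimension formula follows. It shows that $\dim K_{s(\tau)}$ is constant, so $K_s\subseteq X$ by Lemma~\ref{lem: kernel}.

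The last identity holds for $g=x$. It holds for $g\in K_s\cap G$ because $u$ lifts to $K_s$. These elements span $G$.
\end{proof}

\begin{proposition}\label{prop: structure}
Let $F$ be a critical family for a cubic $f$, with $a\geq b\geq2$ and $\rho=b-1$. Then $e=b-2$ is even, $Q$ is nondegenerate, and
\[
\dim M=2e,\qquad \dim G=a+1-e\geq3,\qquad a\leq2e .
\]
\end{proposition}
\begin{proof}
The cubic is irreducible because $b\geq2$. So $X_F=X$, and the notation above applies to a generic $(L,x)\in\calI$. Let $\Lambda$ be the image of $L$ in $M$. It is isotropic; let $\Lambda'\supseteq\Lambda$ be its orthogonal space. By Lemma~\ref{lem: clifford}(i), applied to arcs inside $L$, the operators $J_k$ with $k\in L_0$ preserve $\Lambda$, hence also $\Lambda'$. Put
\[
e=\dim\Lambda,\qquad \kappa=\dim\Lambda'/\Lambda,\qquad \delta=\dim(L\cap G),\qquad \beta=\dim G-\delta .
\]
We will see that this $e$ equals $b-2$. We have $a=\delta+e$ and $b=1+\beta+e+\kappa$. Moreover $L\cap G=\bbC x\oplus L_0$, so $\dim xL=e+1$. The assumption $a\geq b$ and Proposition~\ref{prop: first bound} give
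\begin{equation}\label{eq: delta}
\delta\geq\beta+\kappa+1\geq2 .
\end{equation}
Let $\psi\colon R/L\to\Lambda^*$ be the map induced by $\langle\,,\rangle$. We first prove two claims.

\smallskip\noindent\emph{Claim A. Let $s(x)\in L\cap G$ be nonzero and holomorphic in $x$ on an open subset of $L$. Then $Ts\subseteq R/L$, and $\psi$ is not injective on $Ts$ for $x$ in a dense open subset.}

The inclusion follows from Lemma~\ref{lem: clifford}(i). It says that $x^2$ is a section of the family $(Ts)^\perp\subseteq L^\perp$, which has constant dimension on a dense open subset. These subspaces contain no regular element. By Lemma~\ref{lem: sweep}, $(Ts)^\perp+xL\neq L^\perp$. Taking annihilators gives the claim.

\smallskip\noindent\emph{Claim B. Let $S\subseteq K$ be either $L_0$ or the radical of $Q$. If $S\neq0$ and $Q|_S=0$, then $w\in vL$ for generic $v\in S$.}

Suppose not. Then $vL$ restricts injectively to $R$, so $j=\dim vL$ equals $\dim J_v\Lambda$. Let $A$ be the vector space of velocities $\dot v$ of all arcs of triples $(L,x,v)$ with $v\in S$. It contains $S$, and its image in $M$ is $J_vM$. Since $J_v$ is self-adjoint, $\psi$ has rank $j$ on $(A+L)/L$.

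We have $v^2=0$ along these arcs, and the triple is generic. So $A\subseteq K_v$ and $f(A,K_v,K_v)=0$ by Lemma~\ref{lem: kernel}. Therefore $f$ vanishes on $(L\cap K_v)+A$, which has dimension $a-j+\dim(A+L)/L$. By optimality, $\dim(A+L)/L\leq j$. Hence $\psi$ is injective on $(A+L)/L$.

As $\psi$ kills $S$, we get $S\subseteq L$. Then $Tv\subseteq(A+L)/L$, so $\psi$ is injective on $Tv$ for all generic triples. This contradicts Claim A for a local section of $S$ through $v$.

\smallskip\noindent(1) \emph{$Q$ does not vanish on $L_0$.} By \eqref{eq: delta}, $L_0\neq0$. If $Q|_{L_0}=0$, Claim B provides $v\in L_0$ and $m\in L$ with $vm=w$. Keep $L$ fixed, move $x$ with velocity $m$, and extend $v$ inside $L_0$. Differentiating $xv=0$ gives $x(x+\dot v)=0$, that is, $x+\dot v\in L_0$. We can alter $\dot v$ by any element of $L_0$, so we may assume $\dot v=-x$.

Then $x=\lim_{\tau\to0}(v-v(\tau))/\tau$ is a limit of sums of two elements of the cone $\{s\in L:s^2=0\}$. Since $x$ is generic, these sums form a dense constructible subset of $L$. So $x=s_1+s_2$ with $s_i\in L$ and $s_i^2=0$. The vector $k=s_1-s_2$ satisfies $xk=0$ and $k^2=-w$, a contradiction.

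\smallskip\noindent(2) \emph{Two inequalities.} Choose $k\in L_0$ with $Q(k)=-1$. The orthogonal decomposition $M=M_+\oplus M_-$ is compatible with $\Lambda$ and $\Lambda'$. Write accordingly $e=e_++e_-$ and $\kappa=\kappa_++\kappa_-$, so that $\dim M_\pm=2e_\pm+\kappa_\pm$. The subspaces $K_{x\pm k}\subseteq X$ have dimension at most $a$. By Lemma~\ref{lem: clifford}(iii), this reads
\begin{equation}\label{eq: pm}
\beta+\kappa_++e_+-e_-\leq1,\qquad \beta+\kappa_-+e_--e_+\leq1 .
\end{equation}
In particular $2\beta+\kappa\leq2$.

\smallskip\noindent(3) \emph{$Q$ is nondegenerate.} Otherwise, let $v$ be generic in its radical. Define a linear form $\varphi$ on $\ker J_v$ by $vu=\varphi(u)w$. It is nonzero by Claim B. It vanishes on $\im J_v$, because $v\dot v=0$ along arcs in the radical.

As $J_v$ anticommutes with $J_k$, we have $\ker J_v=N_+\oplus N_-$ with $N_\pm\subseteq M_\pm$. Changing the sign of $k$ if necessary, assume $\varphi|_{N_+}\neq0$. If $N_+$ were isotropic, it would be orthogonal to $\ker J_v$, hence contained in $\im J_v$. So there is $u\in N_+$ with $\varphi(u)=1$ and $\langle u,u\rangle\neq0$.

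Move $x$ with a velocity lifting $u$, keeping $Q(k)=-1$ and keeping $v$ in the radical. Put $s=x+k$. Then $\dot v\in G$, and $\dot s=2u$ in $M$. Differentiating $vs=0$ gives $Q(\dot v,s)=-2$. For every $\lambda\in\bbC$ we have $Q(k+\lambda v)=-1$ along the arc, so $\dot s+\lambda\dot v\in K_{s+\lambda v}\subseteq X$. The coefficient of $\lambda$ in $f(\dot s+\lambda\dot v)$ must vanish. But $f(\dot v,\dot s,\dot s)=-8\langle u,u\rangle\neq0$ by Lemma~\ref{lem: clifford}(iii).

\smallskip\noindent(4) \emph{$\beta\neq0$.} Suppose $G\subseteq L$. Then $R/L=M/\Lambda$ and $T(x\pm k)=(M_\pm+\Lambda)/\Lambda$. Claim A gives $\kappa_\pm\geq1$, so $\kappa_+=\kappa_-=1$. By \eqref{eq: delta}, $\dim K\geq2$. By (3), there is $k'\in K$ with $Q(k,k')=0$ and $Q(k')=-1$.

Choose $u_0\in(\Lambda'\cap M_-)\setminus\Lambda$ and put $u_1=J_{k'}u_0\in M_+$. These vectors span $\Lambda'/\Lambda$. Lifting them to $R$, we get
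\[
L^\perp=xL+\bbC\,xu_0+\bbC\,xu_1 ,
\]
since both sides have dimension $e+3$. Make all these choices holomorphically in $x\in L$, and set
\[
k_\theta=\cos\theta\,k+\sin\theta\,k',\qquad u_\theta=\cos(\theta/2)\,u_0+\sin(\theta/2)\,u_1 .
\]
Then $Q(k_\theta)=-1$ and $J_{k_\theta}u_\theta=u_\theta$, so $u_\theta$ is orthogonal to $\ker(1+J_{k_\theta})$. Hence the subspaces $P_{x,\theta}=(T(x+k_\theta))^\perp$, which have constant dimension, contain $x^2$ and $xu_\theta$.

Consider the section $\sigma=x^2+\varepsilon\,xu_\theta$, with $\varepsilon\neq0$. At $\theta=0$, the space $P_{x,0}+\im\mathrm d\sigma$ contains $xu_0$, $xu_1$, and $2xm+O(\varepsilon)$ for all $m\in L$. For small $\varepsilon$ it is $L^\perp$. This contradicts Lemma~\ref{lem: sweep}, because no $P_{x,\theta}$ contains a regular element.

\smallskip\noindent(5) \emph{Conclusion.} Now \eqref{eq: pm} forces $\beta=1$, $\kappa=0$ and $e_+=e_-$. This gives all the assertions except $a\leq2e$, which means $\delta\leq e$.

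By Lemma~\ref{lem: key}, there is a regular $h$ vanishing on $L+G$. The elements $t\in T$ with $tx\in(L+G)/L$ form a subspace of codimension $\dim M/\Lambda=e$. Such a $t$ maps all of $L\cap G$ into $(L+G)/L$, by Lemma~\ref{lem: clifford}(i) and the invariance of $\Lambda$. So $h\circ t$ vanishes on $L\cap G$, and regularity gives $\delta\leq e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: linear}]
By Lemma~\ref{lem: reduction}, we must show $a\leq2b-4$ for a critical cubic of slice rank $b=r+1\geq3$. This is clear if $a\leq b-1$. Otherwise choose a critical family. Apply Proposition~\ref{prop: first bound} if $\rho\leq b-2$, and Proposition~\ref{prop: structure} if $\rho=b-1$.
\end{proof}

\section{The optimal reduction for slice rank at most five}

In this section we prove the first cases of the conjecture of \cite{FGOV25}.

\begin{theorem}\label{thm: small}
For $1\leq r\leq5$ we have $\nu_3(r)=2r+1$.
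\end{theorem}

The main step shows that small Clifford modules yield large linear subspaces. We keep the notation of Section~\ref{subsec: clifford}.

\begin{proposition}\label{prop: small modules}
Let $f$ be an irreducible cubic. Suppose that $Q$ is nondegenerate, $\dim G\geq3$, and $\dim M=2e$ with $e\in\{2,4\}$. Then $X$ contains a linear subspace of dimension $\dim G+e$ which contains $G$.
\end{proposition}
\begin{proof}
(1) \emph{The case $\dim G=3$.} Choose an orthogonal basis $k,k'$ of $K$ with $Q(k)=Q(k')=-1$, and let $W=\ker(1+J_k)$. The map $(u,u')\mapsto u+J_{k'}u'$ identifies $M$ with $\bbC^2\otimes W$. It identifies $G$ with the space of symmetric bilinear forms on $\bbC^2$, in such a way that $x$ is the standard form, $Q$ is the determinant, and
\[
f(g,p\otimes u,p'\otimes u')=g(p,p')\langle u,u'\rangle .
\]
For generic $p\in\bbC^2$, there is an $s$ as in Lemma~\ref{lem: clifford}(iii) with kernel $\bbC p$. The image of $K_s$ in $M$ is then $p\otimes W$.

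For an isotropic subspace $A\subseteq W$, let $\widetilde A\subseteq R$ be the preimage of $\bbC^2\otimes A$. We have $f(G,\widetilde A,\widetilde A)=0$, so $f$ induces a cubic $f_A$ on $\bbC^2\otimes A$. Since $K_s\subseteq X$, this cubic vanishes on all tensors of rank one. We need an $A$ of dimension $e/2$ with $f_A=0$. If $e=2$, any isotropic line will do.

Let $e=4$. Take $p$ generic and $u\neq0$ isotropic, and lift $p\otimes u$ to $y\in K_s$. There is an arc $s+\tau y+\tau^2y_2+\tau^3y_3+\cdots$ with square zero. Thus
\[
y^2+2sy_2=0,\qquad yy_2+sy_3=0 .
\]
Evaluating the first equation on $x$ gives $y_2\in R$, because $f(x,y,y)=0$. Evaluating the second on $y$ gives $f(y,y,y_2)=0$. The first then gives $f(s,y_2,y_2)=0$.

Choose $p'$ with $s(p',p')=1$, and write $y_2=p'\otimes\mu$ in $M/(p\otimes W)$. Then $\langle\mu,\mu\rangle=0$, and
\[
f(y,y,z)=-2\langle\mu,u'\rangle\qquad\text{if $z\in R$ has class $p'\otimes u'$ in $M/(p\otimes W)$}.
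\]
Since $f_{\bbC u}=0$, this gives $\langle\mu,u\rangle=0$. So some isotropic plane $A$ contains both $u$ and $\mu$. By the same formula, $f_A$ is singular at $p\otimes u$.

The isotropic planes of $W$ form the two rulings of a smooth quadric surface, and $u$ lies in exactly one plane of each ruling. The variety of pairs $(p,u)$ is irreducible, and singularity is a closed condition. So one of the two rulings has the above property for all pairs. For $A$ in that ruling, $f_A$ is singular along the quadric of rank one tensors in $\bbC^2\otimes A$. It is therefore divisible by the square of a quadratic form, and $f_A=0$.

\smallskip\noindent
(2) \emph{The case $\dim G>3$.} Let $E\subseteq U$ be generic of dimension $2e+4$, and let $x$ be generic in $X\cap E$. Equivalently, $x$ is generic in $X$ and $E$ is generic through $x$. The cubic $f|_E$ is irreducible by Bertini's theorem. The space $R\cap E$ surjects onto $M$, so the spaces attached to $f|_E$ at $x$ are $G\cap E$ and $M$. Moreover $G\cap E$ has dimension three, and $Q$ is nondegenerate on it. By (1), there is a linear subspace $L'\subseteq X\cap E$ of dimension $e+3$ containing $G\cap E$.

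Let $Y$ and $Y'$ be the closures of the images of $X$ and $L'$ under $y\mapsto y^2$. The cone $Y$ has dimension $\dim R/K=2e+1$. The restriction $\pi\colon V\to E^*$ is a generic projection, so it maps $\bbP Y$ finitely and birationally onto its image. The map $X\cap E\to Y$ is dominant, so $\pi(x^2)$ lies in the open set over which $\pi|_Y$ is injective.

The image $\pi(Y')$ lies in the annihilator of $L'$ in $E^*$, which has dimension $e+1$. It equals this annihilator, because $\dim\pi(xL')=e+1$. So a linear projection maps $\bbP Y'$ finitely and birationally onto a linear space. Hence $Y'$ has degree one, and $Y'=xL'$.

It follows that $f(L',L',G)=0$. We also have $f(R,G,G)=0$ and $L'\subseteq R$. Therefore $L'+G\subseteq X$, and this subspace has dimension $\dim G+e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: small}]
By Theorem~\ref{thm: lower}(i) and Lemma~\ref{lem: reduction}, it suffices to exclude a critical family $F$ with $2\leq b\leq6$ and $a\geq b$.

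If $\rho=b-1$, Proposition~\ref{prop: structure} gives $e\in\{2,4\}$. Proposition~\ref{prop: small modules} then yields a linear subspace of $Z(f)$ of dimension $a+1$, a contradiction.

Suppose $\rho\leq b-2$. Then $\rho\leq4$ and
\[
\rho+2\leq b\leq a\leq\dim F\leq(\rho+1)^2/4 .
\]
This forces $\rho=4$ and $a=b=\dim F=6$. So $X_F$ has codimension two in $U$. By Lemma~\ref{lem: dimension}, $\dim F_x=2$ and $\rho(F_x)=2$. Thus $\Sigma=X_{F_x}$ has codimension two in $R=T_xX_F$, and it lies in all the quadrics $\mu\circ\II_x$ with $\mu\in R^\perp$. The generic one has rank at least four, because its kernel is contained in $X_F$. In particular it is irreducible. There are two cases.

(1) \emph{These quadrics are all proportional.} Write $X_F$ locally as the graph of two functions $\phi_1,\phi_2$. We may assume $\partial_i\partial_j\phi_2=\lambda\,\partial_i\partial_j\phi_1$ for a holomorphic function $\lambda$. Symmetry of third derivatives gives
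\[
\partial_l\lambda\cdot\partial_i\partial_j\phi_1=\partial_i\lambda\cdot\partial_l\partial_j\phi_1 .
\]
The Hessian of $\phi_1$ has rank greater than one, so $\lambda$ is constant and $\phi_2-\lambda\phi_1$ is affine. Hence the cone $X_F$ lies in a hyperplane $H$ of $U$. Then $F$ is a critical family for $f|_H$, which has slice rank $5=\rho+1$. This case has already been excluded.

(2) \emph{They span a pencil.} Then $\Sigma$ is a component of a complete intersection of two quadrics. If $\deg\Sigma=4$, these quadrics generate its ideal. If $\deg\Sigma\leq2$, its ideal is generated by two forms of degree at most two. If $\deg\Sigma=3$, then $\Sigma$ spans $R$, because a cubic hypersurface of a hyperplane lies in no irreducible quadric. It is then a variety of minimal degree, and its ideal is generated by three quadrics \cite{EH87}.

In each case the cubic $f|_R$ lies in an ideal generated by at most three forms of degree at most two. So $\slrk(f|_R)\leq3$. This contradicts the optimality of $L$, which has codimension four in $R$.
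\end{proof}

\section{A reduction in arbitrary degree}

Lemma~\ref{lem: dimension}(i) does not involve the degree. Excluding its equality case gives our last result.

\begin{theorem}\label{thm: any degree}
For all $d,r\geq2$ we have $\nu_d(r)\leq\binom{r+2}{2}-1$. In particular $\nu_d(2)=5$.
\end{theorem}
\begin{proof}
Let $F$ be a critical family with $b=r+1\geq3$. We must show $a<\binom b2$. Otherwise, Lemmas~\ref{lem: dimension} and~\ref{lem: regular} give $a=\dim F=\binom b2\geq b$, $\rho=b-1$ and $\rho(F_x)=b-2$. So $X_F$ is a hypersurface in $U$, and $\Sigma=X_{F_x}$ is a hypersurface in $R$. As $\dim\Sigma>a$, it is not linear. Hence $\II_x$ is irreducible and $\Sigma$ is its zero set. Let $G=\ker\II_x$ be the vertex of $\Sigma$. Then $L+G\subseteq\Sigma$, so $G\subseteq L$ by optimality.

The gradient of a reduced equation of $X_F$ maps $L$ to $L^\perp$. Its value at $x$ vanishes on $Tx$, so it is not regular. Therefore this map is not dominant, and the Gauss map has rank at most $b-2$ on $L$. Thus $\dim G\geq a-b+2\geq2$.

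Choose $x'\in G$ close to $x$ and not proportional to it. The tangent space at $x'$ is $R$, and $x'+\Sigma=\Sigma\subseteq X_F$. So $\II_{x'}$ vanishes on $\Sigma$, and $\II_{x'}=\lambda\II_x$ for a scalar $\lambda$.

Given $t\in T$, choose an arc $(L(\tau),x(\tau))$ in $\calI$ such that $L(\tau)$ has velocity $t$. Extend $x'$ inside $\ker\II_{x(\tau)}\subseteq L(\tau)$. The points $x(\tau)$ and $x'(\tau)$ have the same image under the Gauss map. Differentiating gives $\II_x(\dot x,-)=\II_{x'}(\dot x',-)$, so $\dot x-\lambda\dot x'\in G\subseteq L$. Hence $T(x-\lambda x')=0$, and no element of $L^\perp$ is regular. This contradicts Lemma~\ref{lem: regular}.

The equality $\nu_d(2)=5$ follows from Theorem~\ref{thm: lower}(i).
\end{proof}

Our results show that $\nu_3(r)$ grows linearly, with
\[
\frac{13}{5}\leq\liminf_{r\to\infty}\frac{\nu_3(r)}{r}\leq\limsup_{r\to\infty}\frac{\nu_3(r)}{r}\leq3 ,
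\]
but they do not determine the slope. In every case where we know $\nu_3(r)$, namely $r\leq5$ and $r=9$, the examples of Theorem~\ref{thm: lower} are extremal. In higher degree the upper bound is quadratic, because our proof of Lemma~\ref{lem: key} is specific to cubics.

\begin{question}
Are the lower bounds of Theorem~\ref{thm: lower}(ii) sharp for every $r$? In particular, is $\nu_3(r)=2r+1$ for $r=6,7,8$? Is $\nu_d(r)=O(r)$ uniformly in $d$?
\end{question}

\end{document}
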